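\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof of Boggio's formula\\ for all positive powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boggio's kernel is known to be the Green function of $(-\Delta)^s$ in the unit ball
for every $s>0$. We prove this, together with the regularity and uniqueness of the
resulting solutions, without assuming any special case of the formula. The argument
rests on the Poisson integral for classical harmonic functions and on dilating the
ball about the pole. It uses no Kelvin transform, no fractional Poisson kernel and no
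hypergeometric functions.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short and self-contained proof that Boggio's
formula solves the Dirichlet problem for $(-\Delta)^s$ in the unit ball $B:=B_1(0)$
of $\R^n$, for all $s>0$ and $n\ge1$.

For $x,y\in\R^n$ we put $a(x):=1-|x|^2$ and define $[x,y]\ge0$ by
\begin{equation}\label{bracket}
[x,y]^2:=|x-y|^2+a(x)a(y)=1-2x\cdot y+|x|^2|y|^2\ \ge\ (1-|x|\,|y|)^2.
\end{equation}
Thus $[x,y]=\big||x|y-\frac{x}{|x|}\big|$ when $x\ne0$. Boggio's kernel is
\begin{equation}\label{boggio}
G_s(x,y):=k_{s,n}\,|x-y|^{2s-n}\int_1^{[x,y]/|x-y|}(r^2-1)^{s-1}r^{1-n}\,dr
\end{equation}
for distinct $x,y\in B$, where
\[
k_{s,n}:=\frac{1}{\omega_n4^{s-1}\Gamma(s)^2},\qquad
\omega_n:=|\partial B|=\frac{2\pi^{n/2}}{\Gamma(n/2)}.
\]
It was identified as the Green function of $(-\Delta)^s$ in $B$
\begin{itemize}
\item for $s\in\N$ by Boggio \cite{Bo};
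\item for $s\in(0,1)$ by Riesz \cite{Ri} and by Blumenthal, Getoor and Ray \cite{BGR};
a detailed account is given by Bucur \cite{Bu};
\item for all $s>0$ by Dipierro and Grunau \cite{DG} and, independently, by
Abatangelo, Jarohs and Salda\~na \cite{AJS}; see also \cite[Remark 1]{DKK}.
\end{itemize}

We write $s=m+\sigma$ with $m\in\N_0$ and $\sigma\in(0,1]$, so that integer orders
are included. As in \cite{DG}, the operator is
\begin{equation}\label{operator}
(-\Delta)^su:=(-\Delta)^m\big((-\Delta)^\sigma u\big),
\end{equation}
where, for $\sigma<1$,
\begin{equation}\label{pv}
(-\Delta)^\sigma u(x):=C(n,\sigma)\lim_{\varepsilon\searrow0}
\int_{|z-x|>\varepsilon}\frac{u(x)-u(z)}{|z-x|^{n+2\sigma}}\,dz .
\end{equation}
The constant $C(n,\sigma)>0$ is the one for which $(-\Delta)^\sigma$ acts on
$H^{2\sigma}(\R^n)$ as the Fourier multiplier $|\xi|^{2\sigma}$, see
\cite[Proposition 3.3]{DPV}. In particular, for $\varphi\in C_0^\infty(\R^n)$,
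\begin{equation}\label{fourier}
(-\Delta)^s\varphi(x)=\int_{\R^n}e^{ix\cdot\xi}|\xi|^{2s}\hat\varphi(\xi)\,d\xi,
\qquad
\hat\varphi(\xi):=\frac1{(2\pi)^n}\int_{\R^n}e^{-ix\cdot\xi}\varphi(x)\,dx.
\end{equation}
We say that $u\in L^1(\R^n)$ solves $(-\Delta)^su=f$ \emph{weakly} in $B$ if
\begin{equation}\label{weak}
\int_{\R^n}u\,(-\Delta)^s\varphi\,dx=\int_Bf\varphi\,dx
\qquad\text{for all }\varphi\in C_0^\infty(B).
\end{equation}
For any real $p$, the symbol $t_+^p$ means $t^p$ if $t>0$ and $0$ otherwise.
The result to be proved is \cite[Theorem 1]{DG}:

\begin{theorem}\label{TH}
Given $s>0$ and $f\in C_0^\infty(B)$, define
\[
u(x):=\int_BG_s(x,y)f(y)\,dy\quad\text{for }x\in B,\qquad
u(x):=0\quad\text{for }x\notin B.
\]
\begin{itemize}
\item[(i)] There is $\tilde u\in C^\infty(\R^n)$ with $u(x)=(1-|x|^2)_+^s\,\tilde u(x)$,
and $u$ belongs to $H^s(\R^n)\cap C^{m,\sigma}(\R^n)\cap C^\infty(B)$.
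\item[(ii)] The equation $(-\Delta)^su=f$ holds in $B$, both weakly and pointwise in
the sense of \eqref{operator}.
\item[(iii)] No other function in $H^s(\R^n)$ vanishes outside $B$ and solves this
equation, either weakly or, if it lies in $H^{2s}_{\rm loc}(B)$, in the sense of
\eqref{operator}.
\end{itemize}
\end{theorem}

The earlier proofs for general $s$ start from a case of the formula that was already
known. In \cite{DG} the pole at the origin is reduced to Boggio's integer case by
means of Dyda's formulas \cite{Dy} and hypergeometric identities, and the pole is then
moved by M\"obius covariance. In \cite{AJS} a differential recurrence and Martin
kernels give an induction that starts from $s\in(0,1]$. The shortest route we know of
is that of Gimperlein, Stocek and Urz\'ua-Torres \cite[Section 3.2]{GSU}. With negative
orders in view, they continue the weak equation analytically in $s$ from the interval
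$(0,1)$. This leaves the main work in the case $s\in(0,1)$, where one first constructs
the fractional Poisson kernel and then integrates the fundamental solution against it
with the help of inversions, see \cite{Bu}.

We keep the continuation step of \cite{GSU}; the same device is applied to M\"obius
covariance in \cite{DG}. It allows us to assume $s<\frac12$. Then the integral in
\eqref{pv} converges absolutely for the functions we need, and the fundamental solution
is the Riesz kernel in every dimension. In this range two short computations replace
the classical theory:
\begin{itemize}
\item a harmonic function times $(1-|x|^2)_+^{s-1}$ is $s$-harmonic in $B$
(Lemma~\ref{harmonic});
\item the Riesz kernel minus $G_s(\cdot,y)$ is an integral of such functions, one for
each dilate of $B$ about $y$ that contains $B$ (Lemma~\ref{dilation}).
\end{itemize}
The smoothness of $\tilde u$ follows from a single differentiation under the integral
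sign. It covers interior and boundary points together, and there are no exceptional
logarithmic cases.

The statement of Lemma~\ref{harmonic} is due to Hmissi \cite{Hm}, see also Bogdan
\cite{Bg} and, for higher orders, \cite{AJS}. We prove it directly, by slicing the
singular integral into classical Poisson integrals. The fractional Poisson integral is
sliced in a similar way, along concentric spheres, in \cite{DGV}.
Lemma~\ref{dilation} is in the spirit of Hadamard's variational formula (see \cite{DS}
for its fractional version) and of the decompositions of Riesz kernels over concentric
balls in \cite{Co,Ru}. None of these results is used below.

Section~\ref{sec:harm} contains Lemma~\ref{harmonic}. In Section~\ref{sec:green} we show
that $(-\Delta)^sG_s(\cdot,y)=\delta_y$ in $B$, and in Section~\ref{sec:proof} we deduce
Theorem~\ref{TH}.

\section{Harmonic and $s$-harmonic functions}\label{sec:harm}

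We begin with the standard link between the pointwise and the weak operator.
Let $\sigma\in(0,1]$ and $v\in L^1(\R^n)\cap H^{2\sigma}_{\rm loc}(B)$. Then
\begin{equation}\label{symmetry}
\int_{\R^n}v\,(-\Delta)^\sigma\varphi\,dx=\int_B\varphi\,(-\Delta)^\sigma v\,dx
\qquad\text{for all }\varphi\in C_0^\infty(B),
\end{equation}
and $(-\Delta)^\sigma v$ is smooth in $B$ if $v$ is. This is clear for $\sigma=1$.
For $\sigma<1$, take an open set $V$ with $\operatorname{supp}\varphi\subset V\Subset B$
and $\chi\in C_0^\infty(B)$ with $\chi=1$ in $V$. For $\chi v\in H^{2\sigma}(\R^n)$ both
claims follow by Fourier transform. For $(1-\chi)v$ and $x\in V$ the integral
\eqref{pv} has no singularity. Hence it is smooth in $x$, and \eqref{symmetry} is
Fubini's theorem.

\begin{lemma}\label{harmonic}
Let $s\in(0,\frac12)$, let $h$ be harmonic near the closure of a ball $B_\rho(p)$, and
let $w(z):=(\rho^2-|z-p|^2)^{s-1}h(z)$ in $B_\rho(p)$ and $w:=0$ elsewhere. Then
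\[
\int_{\R^n}w\,(-\Delta)^s\varphi\,dx=0\qquad\text{for all }\varphi\in C_0^\infty(B_\rho(p)).
\]
\end{lemma}

\begin{proof}
After a translation and a dilation, $B_\rho(p)=B$ and $w=a_+^{s-1}h$. This function is
integrable, and it is smooth in $B$. By \eqref{symmetry}, it suffices to show that
$(-\Delta)^sw(x)=0$ for each fixed $x\in B$.

We slice $B\setminus\{x\}$ along the level sets of $F(z):=a(z)/|z-x|^2$. For $\tau>0$,
completing the square gives
\begin{equation}\label{square}
a(z)-\tau|z-x|^2=(1+\tau)\big(R^2-|z-c|^2\big),\qquad c:=\frac{\tau x}{1+\tau},
\end{equation}
where $R=R(\tau)>0$ is determined by $(1+\tau)(R^2-|x-c|^2)=a(x)$. So the ball
$D_\tau:=B_R(c)$ contains $x$, its closure lies in $B$, and its boundary is
$\{F=\tau\}$. Dividing \eqref{square} by $|z-x|^2$ and differentiating, we see that
\[
|\nabla F(z)|=\frac{2(1+\tau)R}{|z-x|^2}\qquad\text{on }\partial D_\tau.
\]
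Poisson's formula for $h$ in $D_\tau$ reads
\[
h(x)=\frac{R^2-|x-c|^2}{\omega_nR}\int_{\partial D_\tau}\frac{h(z)}{|z-x|^n}\,dS(z)
=\frac{2a(x)}{\omega_n}\int_{\partial D_\tau}\frac{h(z)}{|z-x|^{n+2}}\,
\frac{dS(z)}{|\nabla F(z)|}.
\]
(For $n=1$, $dS$ is counting measure and this is linear interpolation.) Thus the last
integral does not depend on $\tau$, and the coarea formula gives, for $T>0$,
\begin{equation}\label{first}
\int_{\R^n\setminus D_T}\frac{w(z)\,dz}{|z-x|^{n+2s}}
=\int_{\{0<F\le T\}}\frac{F(z)^{s-1}h(z)}{|z-x|^{n+2}}\,dz
=\frac{\omega_nh(x)}{2a(x)}\,\frac{T^s}{s}.
\end{equation}

Now let $T\to\infty$. On $\partial D_T$ we have $|z-x|^2=a(z)/T\le1/T$, and therefore
$a(z)=a(x)+O(T^{-1/2})$. So $D_T$ lies between two balls centred at $x$, both of radius
$(a(x)/T)^{1/2}(1+O(T^{-1/2}))$. Since
$\int_{|z|>r}|z|^{-n-2s}\,dz=\omega_nr^{-2s}/(2s)$ and $w(x)=a(x)^{s-1}h(x)$, we get
\begin{equation}\label{second}
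\int_{\R^n\setminus D_T}\frac{w(x)\,dz}{|z-x|^{n+2s}}
=\frac{\omega_nh(x)}{2a(x)}\,\frac{T^s}{s}\,\big(1+O(T^{-1/2})\big).
\end{equation}
The difference of \eqref{second} and \eqref{first} is $O(T^{s-1/2})$, which tends
to $0$. It also tends to $(-\Delta)^sw(x)/C(n,s)$, because $D_T$ shrinks to $x$ and,
for $2s<1$, the integral \eqref{pv} for $w$ converges absolutely.
\end{proof}

\section{Green function with an arbitrary pole}\label{sec:green}

Throughout this section $y\in B$ is fixed, $b:=a(y)$, and $G_s(x,y):=0$ for $x\notin B$.
Our aim is the following statement.

\begin{proposition}\label{pole}
For every $s>0$ and every $\varphi\in C_0^\infty(B)$,
\begin{equation}\label{green}
\int_BG_s(x,y)\,(-\Delta)^s\varphi(x)\,dx=\varphi(y).
\end{equation}
\end{proposition}

The substitution $t=|x-y|^2(r^2-1)$ turns \eqref{boggio} into
\begin{equation}\label{kernel}
G_s(x,y)=\kappa_s\int_0^{a(x)_+\,a(y)}\frac{t^{s-1}\,dt}{(|x-y|^2+t)^{n/2}},
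\qquad
\kappa_s:=\frac{k_{s,n}}2=\frac{\Gamma(n/2)}{4^s\pi^{n/2}\Gamma(s)^2},
\end{equation}
for all $x\in\R^n\setminus\{y\}$. We need only one estimate for the integrand. If
$\varepsilon\in(0,\frac12]$, then $(|z|^2+t)^{n/2}\ge t^\varepsilon|z|^{n-2\varepsilon}$,
and so
\begin{equation}\label{majorant}
\frac{|t^{s-1}|}{(|z|^2+t)^{n/2}}\le t^{\varepsilon-1}|z|^{2\varepsilon-n}
\qquad\text{for }0<t\le1\text{ and }\operatorname{Re}s\ge2\varepsilon.
\end{equation}
The right-hand side is integrable over $t\in(0,1)$ and $z$ in any bounded set.

Let $s\in(0,\frac12)$. Extending the integral in \eqref{kernel} to $(0,\infty)$, we
obtain from Euler's Beta integral the Riesz kernel
\begin{equation}\label{riesz}
\Phi_s(z):=\kappa_s\int_0^\infty\frac{t^{s-1}\,dt}{(|z|^2+t)^{n/2}}
=\frac{\Gamma(\frac n2-s)}{4^s\pi^{n/2}\Gamma(s)}\,|z|^{2s-n}.
\end{equation}
It is the fundamental solution: for $\varphi\in C_0^\infty(\R^n)$,
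\begin{equation}\label{fundamental}
\int_{\R^n}\Phi_s(x-y)\,(-\Delta)^s\varphi(x)\,dx=\varphi(y).
\end{equation}
We recall the classical argument. The integral converges absolutely, since
$(-\Delta)^s\varphi$ is bounded and is $O(|x|^{-n-2s})$ at infinity. In terms of the
heat kernel,
$\Phi_s(z)=\Gamma(s)^{-1}\int_0^\infty t^{s-1}(4\pi t)^{-n/2}e^{-|z|^2/(4t)}\,dt$.
Hence, by \eqref{fourier} and Fubini's theorem, the integral equals
\[
\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\int_{\R^n}
e^{iy\cdot\xi-t|\xi|^2}|\xi|^{2s}\hat\varphi(\xi)\,d\xi\,dt
=\int_{\R^n}e^{iy\cdot\xi}\hat\varphi(\xi)\,d\xi=\varphi(y).
\]

To compare $G_s$ with $\Phi_s$, we dilate $B$ about $y$. For $\lambda\ge1$ let
\[
B^\lambda:=y+\lambda(B-y)=B_\lambda\big((1-\lambda)y\big)\supset B.
\]
This ball is the positivity set of
\begin{equation}\label{q}
q_\lambda(x):=b\big(\lambda^2-|x-(1-\lambda)y|^2\big)
=b^2\lambda^2-2b\lambda\,y\cdot(x-y)-b|x-y|^2.
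\end{equation}
For $x\in B^\lambda$ we set
\[
h_\lambda(x):=\frac{\partial_\lambda q_\lambda(x)}{\big(|x-y|^2+q_\lambda(x)\big)^{n/2}},
\qquad w_\lambda(x):=q_\lambda(x)^{s-1}h_\lambda(x),
\]
and we put $w_\lambda:=0$ outside $B^\lambda$.

\begin{lemma}\label{dilation}
Each $h_\lambda$ extends to a harmonic function near the closure of $B^\lambda$.
If $s\in(0,\frac12)$ and $x\in\R^n\setminus\{y\}$, then $w_\lambda(x)\ge0$ and
\begin{equation}\label{superposition}
\Phi_s(x-y)-G_s(x,y)=\kappa_s\int_1^\infty w_\lambda(x)\,d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
If $y=0$, then $h_\lambda=2\lambda^{1-n}$ is constant. If $y\ne0$, put
$x_\lambda:=y+b\lambda y/|y|^2$. From \eqref{q} and $1-b=|y|^2$ we read off
\[
|x-y|^2+q_\lambda(x)=|y|^2|x_\lambda-x|^2,\qquad
\partial_\lambda q_\lambda(x)=2b\,y\cdot(x_\lambda-x).
\]
So $h_\lambda$ is a constant multiple of $y\cdot(x_\lambda-x)\,|x_\lambda-x|^{-n}$. Up to
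a factor this is a directional derivative of the fundamental solution of the Laplacian,
and so it is harmonic for $x\ne x_\lambda$. The point $x_\lambda$ lies outside the closure
of $B^\lambda$, because $|x_\lambda-(1-\lambda)y|=\lambda/|y|>\lambda$.

Now fix $x\ne y$. As a function of $\lambda$, \eqref{q} is a quadratic polynomial with
positive leading coefficient, and it is negative at $\lambda=0$. It therefore has exactly
one positive root, beyond which its derivative is positive. In particular
$w_\lambda(x)\ge0$. Since $q_1(x)=a(x)b$, the map $\lambda\mapsto q_\lambda(x)$ takes
$\{\lambda>1:q_\lambda(x)>0\}$ increasingly onto $(a(x)_+b,\infty)$. By \eqref{kernel}
and \eqref{riesz},
\[
\Phi_s(x-y)-G_s(x,y)=\kappa_s\int_{a(x)_+b}^\infty\frac{t^{s-1}\,dt}{(|x-y|^2+t)^{n/2}},
\]
and the substitution $t=q_\lambda(x)$ gives \eqref{superposition}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pole}]
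First let $s\in(0,\frac12)$. We multiply \eqref{superposition} by
$(-\Delta)^s\varphi(x)$ and integrate over $\R^n$. Fubini's theorem applies, because
$w_\lambda\ge0$ and $\kappa_s\int_1^\infty w_\lambda\,d\lambda\le\Phi_s(\cdot-y)$.
With \eqref{fundamental} we find
\[
\varphi(y)-\int_BG_s(x,y)\,(-\Delta)^s\varphi(x)\,dx
=\kappa_s\int_1^\infty\!\int_{\R^n}w_\lambda\,(-\Delta)^s\varphi\,dx\,d\lambda.
\]
Since $\varphi\in C_0^\infty(B^\lambda)$, each inner integral vanishes by
Lemma~\ref{harmonic}. This proves \eqref{green} for $s\in(0,\frac12)$.

For complex $s$ with $\operatorname{Re}s>0$, define $G_s$ by \eqref{kernel} and
$(-\Delta)^s\varphi$ by \eqref{fourier}. As $\hat\varphi$ decays rapidly,
$(-\Delta)^s\varphi(x)$ is holomorphic in $s$, and it is bounded in $x$, locally uniformly
in $s$. The factor $\kappa_s$ is holomorphic as well. So the left-hand side of
\eqref{green} is the integral, over a fixed set of pairs $(x,t)\in B\times(0,1)$, of a
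function that is holomorphic in $s$. By \eqref{majorant}, this function has an integrable
majorant, locally uniformly in $s$. The left-hand side of \eqref{green} is thus
holomorphic in $\{\operatorname{Re}s>0\}$. It equals $\varphi(y)$ on $(0,\frac12)$, and
hence in the whole half-plane.
\end{proof}

\section{Proof of Theorem~\ref{TH}}\label{sec:proof}

We first record the global regularity that follows from the factorisation in (i).

\begin{lemma}\label{sobolev}
If $s>0$ and $\eta\in C_0^\infty(\R^n)$, then
$a_+^s\eta\in C^{m,\sigma}(\R^n)\cap H^s(\R^n)$.
\end{lemma}

\begin{proof}
For $p>1$ the function $t_+^p$ is $C^1$, with derivative $p\,t_+^{p-1}$. Hence
$a_+^s\eta\in C^m(\R^n)$, and each derivative of order $m$ has the form
$v=a_+^\sigma\zeta$ with $\zeta\in C_0^\infty(\R^n)$. Such a $v$ is $\sigma$-H\"older
continuous and has compact support. It remains to show that $v\in H^\sigma(\R^n)$.

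If $\sigma=1$, then $v$ is Lipschitz and we are done. Let $\sigma<1$. The function $v$
is continuous, and away from $\partial B$ it is smooth with
$|\nabla v|\le Ca_+^{\sigma-1}\in L^1(\R^n)$. So $v\in W^{1,1}(\R^n)$, and
\[
\|v(\cdot+z)-v\|_{L^2}^2\le\|v(\cdot+z)-v\|_{L^\infty}\|v(\cdot+z)-v\|_{L^1}
\le C\min\{|z|^{\sigma+1},1\}.
\]
As $\sigma+1>2\sigma$, the Gagliardo integral
$\int_{\R^n}\|v(\cdot+z)-v\|_{L^2}^2\,|z|^{-n-2\sigma}\,dz$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH}]
(i) Choose $\rho\in(0,1)$ with $\operatorname{supp}f\subset B_\rho(0)$, and then
$R\in(1,2)$ with $\delta:=1-R\rho>0$. Let $g:=a^sf\in C_0^\infty(B)$, extended by zero.
For $x\in B$, formula \eqref{kernel} and the substitutions $t=a(x)a(y)\tau$ and $y=x-z$
give $u(x)=a(x)^sU(x)$, where
\[
U(x):=\kappa_s\int_{|z|<3}\int_0^1\tau^{s-1}g(x-z)\,N^{-n/2}\,d\tau\,dz
\]
and
\[
N:=|z|^2+\tau\,a(x)a(x-z)=(1-\tau)|z|^2+\tau\,[x,x-z]^2.
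\]
We claim that this formula defines a smooth function on the larger ball $B_R(0)$.

For $z\ne0$ and $0<\tau<1$ we have $N>0$, so the integrand is smooth in $x$. It vanishes
with all its derivatives unless $|x-z|<\rho$. If $|x|<R$ and $|x-z|<\rho$, then
$[x,x-z]\ge\delta$ by \eqref{bracket}, and $|z|^2+1\le10$. Therefore
\[
N\ge(1-\tau)|z|^2+\tau\delta^2\ge\frac{\delta^2}{10}\,(|z|^2+\tau).
\]
For every multi-index $\alpha\ne0$, the first expression for $N$ now shows that
$|\partial_x^\alpha N|\le C_\alpha\tau\le C_\alpha'N$. By the chain and product rules,
every $x$-derivative of the integrand is bounded by a constant multiple of
$\tau^{s-1}(|z|^2+\tau)^{-n/2}$, uniformly for $|x|<R$. This bound is integrable by
\eqref{majorant}, and the claim follows.

Let $\tilde u:=\chi U$, where $\chi\in C_0^\infty(B_R(0))$ equals $1$ on $\overline B$.
Then $\tilde u\in C_0^\infty(\R^n)$ and $u=a_+^s\tilde u$. In particular
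$u\in C^\infty(B)$, and Lemma~\ref{sobolev} gives the rest of (i).

\smallskip
(ii) We multiply \eqref{green} by $f(y)$ and integrate over $y\in B$. By
\eqref{majorant} the order of integration may be exchanged, which gives \eqref{weak}.

For $\varphi\in C_0^\infty(B)$ we have
$(-\Delta)^s\varphi=(-\Delta)^\sigma(-\Delta)^m\varphi$ by \eqref{fourier}. So
\eqref{symmetry} yields
\begin{equation}\label{equivalence}
\int_{\R^n}v\,(-\Delta)^s\varphi\,dx
=\int_B\big((-\Delta)^\sigma v\big)\,(-\Delta)^m\varphi\,dx
\end{equation}
for every $v\in L^1(\R^n)\cap H^{2\sigma}_{\rm loc}(B)$. Take $v=u$. By (i) and the
beginning of Section~\ref{sec:harm}, $(-\Delta)^\sigma u$ is smooth in $B$. Integrating
by parts in \eqref{equivalence} and comparing with \eqref{weak}, we conclude that
$(-\Delta)^m((-\Delta)^\sigma u)=f$ at every point of $B$.

\smallskip
(iii) A function in $H^s(\R^n)$ that vanishes outside $B$ is integrable. If it lies in
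$H^{2s}_{\rm loc}(B)$ and solves the equation in the sense of \eqref{operator}, then it is
a weak solution by \eqref{equivalence}. It is therefore enough to consider the difference
$v\in H^s(\R^n)$ of two weak solutions that vanish outside $B$. By Plancherel's theorem,
\begin{equation}\label{orthogonal}
\int_{\R^n}|\xi|^{2s}\,\hat v\,\overline{\hat\varphi}\,d\xi=0
\qquad\text{for all }\varphi\in C_0^\infty(B).
\end{equation}
For $\lambda>1$ the functions $v(\lambda\,\cdot)$ have compact support in $B$, and they
converge to $v$ in $H^s(\R^n)$ as $\lambda\searrow1$. Mollifying them, we see that $v$ is
a limit in $H^s(\R^n)$ of functions in $C_0^\infty(B)$. Thus \eqref{orthogonal} holds for
$\varphi=v$ as well, and so $v=0$.
\end{proof}

\end{document}
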